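\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center}
{\bf\Large Logarithmic Frobenius structures of higher rank\\[2mm] and Coxeter restrictions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
\noindent Feigin and Veselov proved that restrictions of Coxeter root systems are $\vee$-systems and so give logarithmic solutions of the WDVV equation. We prove a converse, which classifies all irreducible real $\vee$-systems of rank at least six. Such a system either belongs to one of the two Chalykh--Veselov families or is one of seven restrictions of $E_6$, $E_7$, $E_8$. In ranks three, four and five we show that there are only finitely many combinatorial types. It follows that the Feigin--Veselov freeness conjecture holds for irreducible real $\vee$-systems in all ranks starting from six, and for all but finitely many types in lower ranks.
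\end{abstract}

\section{Introduction}

A finite set $A$ of covectors on a real vector space defines the function
\begin{equation}\label{F}
F^A(x)=\sum_{\a\in A}\a(x)^2\log \a(x)^2 .
\end{equation}
Veselov \cite{V} found geometric conditions under which $F^A$ solves the WDVV equation, and called the resulting configurations $\vee$-systems. They include the Coxeter root systems, for which (\ref{F}) is almost dual to the Frobenius structure on the orbit space \cite{D}. They also include two multiparameter families of classical type, found by Chalykh and Veselov \cite{CV}.

The main theorem of Feigin and Veselov \cite{FV1} says that a $\vee$-system restricts to a $\vee$-system on any intersection of its hyperplanes. For classical root systems the restrictions are Zariski dense in the families of \cite{CV}, and for exceptional ones they form a finite list. In ranks three and four there are further families \cite{FV1,FV2}. The classification of all $\vee$-systems was posed in \cite{FV1} as an open problem.

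Later work on this problem has concentrated on rank three. Systems with few covectors were enumerated in \cite{LST}, and Schreiber and Veselov \cite{SV} compiled a catalogue of the known examples. The strongest results are due to de Borbon, Panov and Veselov \cite{BPV}. They showed that the arrangement of a real $\vee$-system is simplicial, and that the $\vee$-systems with a given arrangement are described by linear equations and inequalities. Using Cuntz's enumeration \cite{C2}, they proved that the catalogue is complete up to 27 covectors. To our knowledge there has been no classification in any rank $n\ge3$, and no bound on the number of covectors in such a rank.

In this paper we classify the irreducible real $\vee$-systems of every rank $n\ge6$. There are only the two classical families and seven restrictions of $E_6,E_7,E_8$. Thus in these ranks the $\vee$-systems are exactly the real points of the Zariski closure of the set of Coxeter restrictions. In particular, $E_8$ is the only non-classical system of rank greater than seven.

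The proof does not need the full classification in rank three. We show that a rank three subsystem of a larger irreducible system has at most 52 covectors. On the other hand, a subsystem with at least 28 covectors grows quadratically under a suitable restriction. In rank six or more these two facts force all rank three subsystems into the range covered by \cite{BPV}. The weights of the covectors then single out a lattice, and the classification of crystallographic arrangements by Cuntz and Heckenberger \cite{CH2} applies. The results we quote from \cite{BPV,CH2} rely on computer enumerations, while our own arguments do not.

In ranks three, four and five we do not obtain a complete list. We prove that the number of covectors is bounded there, so that only finitely many combinatorial types occur.

\section{$\vee$-systems and Coxeter restrictions}

Let $V$ be a real vector space of dimension $n$, and let $A\subset V^*$ be a finite spanning set of pairwise non-collinear covectors. We call $n$ the {\it rank} of $A$. The {\it canonical form} $\sum_{\a\in A}\a\otimes\a$ makes $V$ Euclidean, and we use it to identify $V$ with $V^*$. The {\it weight} of $\a$ is $a_\a=(\a,\a)$. Then
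$$\sum_{\a\in A}\a\otimes\a=\Id,\qquad \sum_{\a\in A}a_\a=n .$$

By a {\it plane} of $A$ we mean a two-dimensional subspace spanned by covectors of $A$. It is {\it double}, {\it triple} or {\it multiple} if it contains two, three or at least three of them respectively. The set $A$ is a {\it $\vee$-system} if the two covectors of each double plane are orthogonal, and for each multiple plane $\Pi$
\begin{equation}\label{vee}
\sum_{\b\in A\cap\Pi}\b\otimes\b=\nu_\Pi\,\Id\quad\mbox{on }\Pi
\end{equation}
with some scalar $\nu_\Pi$. All $\vee$-systems in this paper are real. Two systems are {\it equivalent} if a linear isomorphism maps one to the other, up to the signs of the covectors. A system is {\it irreducible} if it is not a union of two non-empty orthogonal subsets. The {\it arrangement} of $A$ consists of the {\it mirrors} $\a^\perp$, $\a\in A$.

A {\it subsystem} is the intersection of $A$ with a subspace. The {\it restriction} $A^B$ along a subsystem $B$ is obtained by projecting $A\setminus B$ to $B^\perp$ and replacing collinear covectors $\lambda_i\b$ by $(\sum\lambda_i^2)^{1/2}\b$. It is a $\vee$-system \cite{FV1}, and its canonical form is the restriction of that of $A$. The covectors of $A^\a$ correspond to the planes of $A$ containing $\a$. As in \cite{FV1}, we write $(W,H)$ for the restriction of a Coxeter root system $W$ along a parabolic subsystem $H$.

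The classical families \cite{CV} are
$$A_n(c)=\{\sqrt{c_ic_j}\,(e_i-e_j),\ 0\le i<j\le n\},$$
$$B_n(\gamma;c)=\{\sqrt{c_ic_j}\,(e_i\pm e_j),\ 1\le i<j\le n;\quad \sqrt{2c_i(c_i+\gamma)}\,e_i,\ 1\le i\le n\}.$$
Here $c_i>0$ and $c_i+\gamma\ge0$, and zero covectors are omitted. Our main results are the following.

\begin{theorem}\label{main}
An irreducible $\vee$-system of rank $n\ge6$ is equivalent to $A_n(c)$, to $B_n(\gamma;c)$, or to one of the seven systems
$$E_6,\quad (E_7,A_1),\quad (E_8,A_2),\quad (E_8,A_1\times A_1),\quad E_7,\quad (E_8,A_1),\quad E_8 .$$
\end{theorem}

\begin{theorem}\label{finite}
The number of covectors in an irreducible $\vee$-system of rank $3$, $4$ or $5$ is bounded by an absolute constant. Hence, apart from the two classical families, the irreducible $\vee$-systems of rank at least three have only finitely many combinatorial types.
\end{theorem}

It was conjectured in \cite{FV3} that the arrangement of a $\vee$-system is hereditarily free. Restrictions of Coxeter arrangements have this property \cite{OT}, so we obtain

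\begin{cor}
The arrangement of an irreducible real $\vee$-system is hereditarily free if its rank is at least six. In lower ranks the same is true with at most finitely many exceptional combinatorial types.
\end{cor}

\section{Chambers and weights}

We begin with some general properties. Part (i) below is in \cite{FV2}, and simpliciality and the equations (\ref{lin}) are in \cite{BPV}. We include the short proofs.

The {\it walls} of a chamber are the covectors defining its facets, taken to be positive on the chamber. The {\it graph} of the chamber has the walls as vertices, and two walls are joined if they span a multiple plane.

\begin{lemma}\label{basic}
Let $A$ be a $\vee$-system of rank $n$.

(i) A subsystem is a $\vee$-system. If it is irreducible, its Euclidean structure is proportional to the one induced from $A$.

(ii) In a multiple plane the angles between neighbouring lines $\R\b$ are acute.

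(iii) The chambers are simplicial. Two walls $\a,\b$ of a chamber satisfy $(\a,\b)\le0$, with equality exactly when they span a double plane.

(iv) The graph of a chamber is connected if and only if $A$ is irreducible. Restrictions of irreducible systems are irreducible.

(v) Let $m_\a$ be the number of multiple planes containing $\a$, and write $\b\sim\a$ if $\a,\b$ span a double plane. Then
\begin{equation}\label{lin}
(m_\a-1)a_\a+\sum_{\b\sim\a}a_\b=n-2 .
\end{equation}
\end{lemma}

{\bf Proof.} (i) Summing the $\vee$-conditions over the planes of a subsystem $B$ through $\a\in B$, we see that $\a$ is an eigenvector of $\sum_{\b\in B}\b\otimes\b$. So this operator is scalar on the span of each irreducible component of $B$.

(ii) If $\phi_\b$ is the polar angle of $\b$, then (\ref{vee}) means that $\sum a_\b e^{2i\phi_\b}=0$. As there are at least three distinct points $e^{2i\phi_\b}$, they cannot lie in a closed half-circle.

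(iii) Two walls of a chamber bound a sector in their plane, so the inequality and the case of equality follow from (ii). Vectors in an open half-space with pairwise non-positive inner products are linearly independent.

(iv) When we cross a wall $\a$, each other wall $\b$ is replaced by a covector in the plane $\langle\a,\b\rangle$, and is unchanged if this plane is double. So a splitting of the walls into two orthogonal groups passes to all chambers with the same spans, and $A$ is reducible. The converse is clear. The facet on $\a^\perp$ is a chamber of $A^\a$, whose walls are proportional to the projections of the other walls. These projections have inner products $(\b,\b')-(\b,\a)(\b',\a)/a_\a$. This is negative if $\b,\b'$ are joined, or if both are joined to $\a$. Hence connectedness is preserved.

(v) From $\sum_\b(\a,\b)^2=a_\a$ we get $\sum_\Pi(\nu_\Pi-a_\a)=1-a_\a$, where $\Pi$ runs over the multiple planes through $\a$. Substitute this into
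$$n=a_\a+\sum_\Pi(2\nu_\Pi-a_\a)+\sum_{\b\sim\a}a_\b .$$
The lemma is proved.

\medskip

Now let $X$ be an irreducible $\vee$-system of rank three with $N$ covectors. Its mirrors are lines dividing $\R P^2$ into triangles. Let $f$ be the number of triangles, so that $X$ has $2f$ chambers. Let $t_k$ be the number of points lying on exactly $k$ lines, and put $T=\sum_{k\ge4}(k-3)t_k$. Counting edges gives $3f=2\sum kt_k$, and Euler's formula then gives Melchior's identity
\begin{equation}\label{mel}
t_2=T+3 .
\end{equation}

\begin{lemma}\label{count}
For an irreducible $\vee$-system of rank three
$$f\ge\frac{2N^2+6N}{9},\qquad f\ge 4T+12,\qquad t_2\le 3N-3 .$$
\end{lemma}

{\bf Proof.} Consider a point on $k$ lines. By irreducibility there is a line which misses this point and is not its polar. It is perpendicular to at most one of the $k$ lines, so each of the other $k-1$ crossings lies on a further line. Hence $N\ge2k$. Langer's inequality \cite[Proposition 11.3.1]{L} states that $\sum kt_k\ge N^2/3+N$ whenever no point lies on more than $2N/3$ lines. This gives the first bound.

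The graph of a chamber is connected, so a triangle has at most one double vertex. Thus $f\ge4t_2$, which is the second bound.

All lines meeting a given line in double points are perpendicular to it, and so pass through its pole. Different lines have different poles. Therefore $2t_2\le 3N+T$, and the last bound follows from (\ref{mel}).

\section{Subsystems of rank three}

The aim of this section is the following bound.

\begin{theorem}\label{small}
Let $X$ be an irreducible rank three subsystem of an irreducible $\vee$-system of rank $n\ge4$. Then $|X|\le52$. If $n=5$ then $|X|\le33$, and if $n\ge6$ then $|X|\le27$.
\end{theorem}

We first consider an irreducible $\vee$-system $Y$ of rank four containing $X$ as a subsystem, and keep the notation $N,f,T$ for $X$. Let $U$ be the span of $X$ and let $p$ be a unit vector orthogonal to $U$. Each $\delta\in Y\setminus X$ is proportional to $p-y_\delta$ for a unique point $y_\delta\in U$.

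For each chamber $K\subset U$ of $X$ there is a chamber $C$ of $Y$ which has $p$ on an edge and shares its three walls through $p$ with $K$. Write the fourth wall as a positive multiple of $p-y(K)$. By Lemma \ref{basic}(iii), $(\a,y(K))\ge0$ for the walls $\a$ of $K$, and by (iv) these products do not all vanish. Thus
\begin{equation}\label{inK}
y(K)\in\overline K\setminus\{0\}.
\end{equation}
Let $S$ be the set of all points $y(K)$. For $y\in S$ let $k_y$ be the number of covectors of $X$ orthogonal to $y$.

\begin{lemma}\label{star}
(i) A point of $S$ does not lie strictly between two points $y_\delta$. In particular, no three points of $S$ are collinear. Different points of $S$ lie on different rays from the origin.

(ii) If $y\in S$ and $\a\in X$ are orthogonal, then the plane $\langle\a,p-y\rangle$ is double.

(iii) If $y,y'\in S$ are distinct and $(y,y')\ge0$, then $y-y'$ is parallel to a covector of $X$.
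\end{lemma}

{\bf Proof.} (i) Let $y=y(K)$. All the covectors $p-y_\delta$ are positive on $C$, so the wall $p-y$ is not a positive combination of two others. Next, by (\ref{inK}) the point $p+y/(y,y)$ lies in $\overline C$, and $p-\lambda y$ is negative there if $\lambda>1$. So $\lambda y\notin S$ for $\lambda>1$.

(ii) The covectors $\a$ and $p-y$ are orthogonal. If their plane were multiple, then by Lemma \ref{basic}(ii) both right angles between their lines would be subdivided. Then $y$ would lie between two points $y_\delta$, contrary to (i).

(iii) The plane $\langle p-y,p-y'\rangle$ meets $U$ in the line spanned by $y-y'$. Suppose this line contains no covector of $X$. By (i), every covector of $Y$ in the plane is then proportional to $p-y''$ with $y''\in[y,y']$. So $p-y$ and $-(p-y')$ are neighbours, and the angle between them is at most $\pi/2$. This means that $1+(y,y')\le0$, a contradiction.

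\begin{prop}\label{rank4}
In the above situation $N\le52$. If $N\ge28$, then there is $\delta\in Y$ with
$$|Y^\delta|\ge\frac{N^2+3N}{27}+7 .$$
\end{prop}

{\bf Proof.} Choose $y_0=y_\delta\in S$ for which $k=k_{y_0}$ is largest. A point $y\in S$ lies in the closure of exactly $\max(2k_y,1)$ chambers of $X$. This number is at most $6+2(k_y-3)_+$, where $x_+=\max(x,0)$.

We prove the second statement first. By Lemma \ref{star}(i), each point of $\R P^2$ is represented by at most two points of $S$. So (\ref{inK}) and Lemma \ref{count} give
$$2f\le 6|S|+4T\le 6|S|+f-12,\qquad\mbox{that is,}\qquad |S|\ge f/6+2 .$$
The points of $S\setminus\{y_0\}$ determine distinct planes through $\delta$, and Lemma \ref{star}(ii) provides $k$ more. Hence $|Y^\delta|\ge|S|-1+k$.

If $k\ge6$, this is at least $f/6+7$. If $k=5$, then $|S|\ge f/5$ and $|Y^\delta|\ge f/5+4$. If $k\le4$, then $|S|\ge f/4$ and $|Y^\delta|\ge f/4-1$. For $N\ge28$ we have $f>96$, so $|Y^\delta|\ge f/6+7$ in every case. It remains to use the first inequality of Lemma \ref{count}.

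To bound $N$, consider the half-space $U_+=\{x\in U:(x,y_0)\ge0\}$ and put $S_+=S\cap U_+$. By Lemma \ref{star}, the differences $y-y_0$ with $y\in S_+\setminus\{y_0\}$ are parallel to pairwise distinct covectors of $X$, none of which is orthogonal to $y_0$. Therefore
$$|S_+|\le N+1-k .$$
The boundary plane of $U_+$ cuts at most $2N$ chambers of $X$, and the remaining chambers come in opposite pairs. So at least $f-N$ chambers $K$ lie in $U_+$, and for them $y(K)\in S_+$. A point $y$ on the boundary plane is in the closure of at most $k_y$ of these chambers. Each point of $\R P^2$ thus contributes its excess over three at most twice, and
$$f-N\le 6|S_+|+2T\le 6(N+1-k)+f/2-6 .$$
If $k\ge7$, we get $f\le14N-84$. By Lemma \ref{count} this implies $N^2-60N+378\le0$, so $N\le52$. If $k\le6$ and $N\ge12$, we use instead
$$f-N\le\max(2k,1)\,(N+1-k)\le12(N-5).$$
This implies $2N^2-111N+540\le0$, so $N\le50$. The proposition is proved.

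\medskip

Let us now prove Theorem \ref{small}. Let $A$ be the ambient system. As $A$ is irreducible, some covector outside $X$ is not orthogonal to $X$. Together with $X$ it spans an irreducible subsystem $Y$ of rank four, so $|X|\le52$.

If $|X|\ge28$, then $Y^\delta$ is an irreducible rank three subsystem of the irreducible system $A^\delta$ of rank $n-1$. For $|X|\ge34$ it has at least 54 covectors, which is impossible if $n\ge5$. For $|X|\ge28$ it has at least 40 covectors. This is impossible if $n\ge6$, by the case just treated applied to $A^\delta$. The theorem is proved.

\section{Crystallographic structures}

In this section we pass from the rank three subsystems to the whole arrangement.

\begin{theorem}\label{glue}
Let $A$ be an irreducible $\vee$-system of rank at least four, all of whose irreducible rank three subsystems have at most $27$ covectors. Then the arrangement of $A$ is linearly equivalent to a restriction of a Coxeter arrangement.
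\end{theorem}

A {\it crystallographic structure} on $A$ is a choice of non-zero multiples $\pm r_\a$ of the covectors, called {\it roots}, with the following property \cite{C1}. For every chamber, the roots which are positive multiples of its walls ({\it simple roots}) form a basis of the lattice spanned by all the roots. Such a structure is inherited by subsystems. A restriction of a crystallographic root system has the structure given by the primitive vectors of the projected root lattice.

We use the following consequence of the Cuntz--Heckenberger classification \cite{CH2}, stated in \cite{CL}: {\it an irreducible arrangement of rank at least four with a crystallographic structure is a restriction of a Weyl arrangement.}

A plane may have two different structures, as $B_2$ and $C_2$ show. The difficulty is to choose between them consistently, and we do this by means of the weights.

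\subsection{Rank two}

Take a structure on a plane with $k\ge3$ covectors. List its roots in circular order $r_1,\dots,r_{2k}$, so that $r_{i+k}=-r_i$. Then $\det(r_i,r_{i+1})$ does not depend on $i$, and
$$r_{i-1}+r_{i+1}=q_ir_i$$
with positive integers $q_i$. These count the triangles at the vertices of a triangulated $k$-gon \cite{CH1}, so $q_1+\dots+q_k=3k-6$.

Any other structure has roots $\lambda_ir_i$ with $\lambda_i\lambda_{i+1}$ constant. For odd $k$ the structure is therefore unique up to scale. For even $k$ let $q^{o},q^{e}$ be the sums of the $q_i$ over odd and even $i\le k$, and let $a^{o},a^{e}$ be the corresponding sums of weights. Multiplying the even roots by $\lambda$ replaces $(q^o,q^e)$ by $(\lambda q^o,q^e/\lambda)$. As the total is fixed, $\lambda=1$ or $\lambda=q^e/q^o$. So up to scale there is at most one other structure, and it interchanges $q^o$ and $q^e$.

We call the structure {\it admissible} if $k$ is odd or
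\begin{equation}\label{adm}
(q^e-q^o)(a^e-a^o)\ge0 .
\end{equation}
We call the plane {\it tied} if $k$ is even and $a^e=a^o$. A multiple plane which is not tied has at most one admissible structure up to scale.

For example, take the plane with covectors $\sqrt{\mu_1}\,x$, $\sqrt{\mu_2}\,y$, $\sqrt{\mu_\pm}\,(x\pm y)$. Inverting its canonical form, we find that the total weight of the first two covectors minus that of the last two has the sign of
\begin{equation}\label{tie}
\mu_1\mu_2-4\mu_+\mu_- .
\end{equation}

\subsection{Rank three}

By \cite{BPV}, an irreducible $\vee$-system of rank three with at most 27 covectors belongs to the catalogue \cite{SV} (see also \cite{FV2,FV3}). This means that it is equivalent to one of the following.

\begin{enumerate}
\item[(a)] The Coxeter system $H_3$.
\item[(b)] A restriction of $E_6$, $E_7$ or $E_8$.
\item[(c)] A system $A_3(c)$ or $D_3(t,s)$. Its arrangement is a restriction of a Weyl arrangement, and all its planes are double or triple.
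\item[(d)] A system $B_3(\gamma;c)$.
\item[(e)] A member of one of the four families below.
\end{enumerate}
\begin{align*}
F_3(\Lambda),\ \Lambda>0:\quad & e_i\pm e_j,\ \ \sqrt{4\Lambda^2+2}\,e_i,\ \ \sqrt2\Lambda(e_1\pm e_2\pm e_3);\\[1mm]
G_3(t),\ t>\tfrac12:\quad & \sqrt{2t+1}\,s_i,\ \ \sqrt{\tfrac{2t-1}{3}}\,(s_i-s_j),\ \ \sqrt{\tfrac3t}\,e,\ \ s_i\pm e;\\[1mm]
P(M),\ M^2>\tfrac12:\quad & \sqrt{4M^2+2}\,e_1,\ \ \sqrt{8M^2+8}\,e_2,\ \ \sqrt{\tfrac{2M^2(2M^2-1)}{M^2+1}}\,e_3,\\
& \sqrt2(e_1\pm e_2),\ \ \sqrt2M(e_1\pm e_3),\ \ M(e_1\pm2e_2\pm e_3);\\[1mm]
Q(M),\ M^2>0:\quad & e_i+e_j,\ \ \sqrt2\,e_i,\ \ \sqrt{\tfrac{2M^2}{M^2+1}}\,(e_1+e_2+e_3),\ \ \tfrac{e_i-e_j}{\sqrt{4M^2+1}}.
\end{align*}
Here $s_1+s_2+s_3=0$, and $P,Q$ are the two restrictions of the family $AB_4$. These families contain the following systems of type (b) \cite{FV1,FV2}:
\begin{equation}\label{members}
\begin{gathered}
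F_3(\tfrac12)=(E_7,A_1^4),\quad F_3(\sqrt2)=(E_8,D_5),\quad G_3(1)=(E_7,A_2^2),\\
P(1)=(E_7,A_1\times A_3)_2,\quad Q(1)=(E_7,A_4).
\end{gathered}
\end{equation}

Call a structure on a system {\it admissible} if it is admissible on every multiple plane. An {\it admissible basis} of a chamber consists of positive multiples of its walls, such that any two of them spanning a multiple plane are simple roots of an admissible structure on that plane.

\begin{lemma}\label{cat}
A system of type (b)--(e) has an admissible structure. Moreover, every admissible basis of a chamber is the set of simple roots of an admissible structure.
\end{lemma}

{\bf Proof.} We first construct the structures and find the tied planes. In case (c) there is nothing to check.

In case (d), the expression (\ref{tie}) for the plane $\langle e_i,e_j\rangle$ equals $4c_ic_j\gamma(c_i+c_j+\gamma)$ and has the sign of $\gamma$. For $\gamma\ge0$ take the roots $e_i\pm e_j$, $e_i$. For $\gamma\le0$ take $e_i\pm e_j$ and those $2e_i$ for which $c_i+\gamma>0$. These structures are admissible, and there are no tied planes unless $\gamma=0$.

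In case (b) take the structure given by the projected root lattice. A multiple plane is then a two-dimensional restriction of a root system $A_m$, $D_m$, $E_6$ or $E_7$. For $A_m$ it is triple. For $D_m$ it is triple or equals $B_2(c_0-1;c_1,c_2)$, where $c_0\ne1$ is the number of coordinates set to zero \cite{FV1}. Its roots are of type $B_2$ if $c_0\ge2$ and of type $C_2$ if $c_0=0$, so (\ref{adm}) holds strictly by the previous calculation. For $E_6$ and $E_7$ the strict inequality is verified in the Appendix.

In case (e) the arrangement does not depend on the parameter. The planes with four covectors are as follows.
$$
\begin{array}{c|c|c|c}
 & x,\ y & \mu_1\mu_2 & 4\mu_+\mu_-\\ \hline
F_3 & e_i,\ e_j & (4\Lambda^2+2)^2 & 4\\
F_3 & e_i,\ e_j\pm e_k & 4\Lambda^2+2 & 16\Lambda^4\\
G_3 & s_i,\ e & 6+3/t & 4\\
P & e_1,\ e_2 & 16(2M^2+1)(M^2+1) & 16\\
P & e_1,\ e_3 & 4M^2(4M^4-1)/(M^2+1) & 16M^4\\
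P & e_1\pm e_3,\ 2e_2 & 4M^2(M^2+1) & 4M^4\\
Q & e_i,\ e_j & 4 & 4/(4M^2+1)
\end{array}
$$
The only larger plane is $\langle s_1,s_2\rangle$ in $G_3(t)$, where $a^e$ and $a^o$ are in the ratio $(2t+1):(2t-1)$. So a tie occurs only in the second row, at $\Lambda^2=\frac12$. Each parameter interval without ties contains one of the systems (\ref{members}). By continuity, the structure of that system is admissible on the whole interval, and also at the end point $\Lambda^2=\frac12$ in the case of $F_3$.

Now take an admissible basis of a chamber. If there are no tied planes, it is proportional to the simple roots of the constructed structure on each edge of the graph. The graph is connected, so the factor is the same for all edges.

There remain $B_3(0;c)$ and $F_3(1/\sqrt2)$. Each of them has two admissible structures, coming from the two sides of the critical value of the parameter. These differ on every tied plane, since (\ref{tie}) changes sign. The tied planes are orthogonal to the $B_3$-orbit of the point $(1,0,0)$ in the first case and of $(1,1,0)$ in the second. Both arrangements contain the $B_3$ arrangement, and a closed Weyl chamber contains just one point of an orbit. So at most one edge of the graph is tied. Our basis agrees with one of the two structures on this edge, and with both of them on the other edges. The lemma is proved.

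\subsection{Higher rank}

Let us prove Theorem \ref{glue}. Suppose first that $A$ has a subsystem $H_3$. Call a plane {\it pentagonal} if it consists of five covectors forming the system $I_2(5)$. Its cross-ratios are irrational, so by Lemma \ref{cat} any irreducible rank three subsystem containing it is $H_3$.

Let $\Pi$ be pentagonal, $\a\in A\cap\Pi$ and $\b\in A\setminus\Pi$. Either $\b\perp\Pi$, or $\Pi$ and $\b$ span a subsystem $H_3$. In both cases the reflection in $\a$ sends $\b$ into $\pm A$, and in the second case $\b$ itself lies in a pentagonal plane. By irreducibility, every covector lies in a pentagonal plane. Hence $\pm A$ is an irreducible Coxeter root system, which must be $H_4$.

Suppose now that there is no subsystem $H_3$, so that Lemma \ref{cat} applies to all irreducible subsystems of rank three. It is enough to construct a crystallographic structure on $A$.

\begin{lemma}\label{prop}
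If one chamber has an admissible basis, then every chamber has one, and $A$ has a crystallographic structure.
\end{lemma}

{\bf Proof.} Let $b_1,\dots,b_n$ be an admissible basis, and cross the wall $b_i$. The walls of the new chamber are positive multiples of
$$b_i'=-b_i,\qquad b_j'=b_j+q_{ij}b_i\quad(j\ne i).$$
Here $q_{ij}=0$ if the plane $\langle b_i,b_j\rangle$ is double. Otherwise $q_{ij}$ is the integer given by the admissible structure with simple roots $b_i,b_j$.

We claim that the new basis is admissible. This is clear for the pairs $b_i',b_j'$. Consider a pair $b_j',b_l'$ and the subgraph on $b_i,b_j,b_l$. If it is connected, apply Lemma \ref{cat} to the subsystem spanned by these three covectors. If $b_i$ is isolated in it, the pair has not changed. If $b_j$ or $b_l$ is isolated, then $b_j'\perp b_l'$ and there is no condition.

The new basis spans the same lattice as the old one. So every chamber has an admissible basis which is a basis of one fixed lattice. The primitive vectors of this lattice on the lines $\R\a$ form a crystallographic structure, and the lemma follows.

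\medskip

We now show by induction on the rank that every chamber of an irreducible subsystem of $A$, including $A$ itself, has an admissible basis. In rank three this is Lemma \ref{cat}. It also holds in rank two, since a multiple plane lies in an irreducible subsystem of rank three.

Let $B$ be an irreducible subsystem of rank $m\ge4$. Restrict it along a subsystem $Z$ of rank $m-3$. By (\ref{mel}) the result has a double plane. This plane is the restriction of a subsystem $W\supset Z$ of rank $m-1$, which is reducible by Lemma \ref{basic}(iv).

Take a chamber of $B$ with $m-1$ walls in $W$. Removing the remaining wall disconnects its graph. So the graph is a union of two smaller connected graphs with one common vertex and no other edges between them. Each of the two is the graph of a chamber of an irreducible subsystem of smaller rank, and has an admissible basis by induction. Rescaling these bases to agree at the common vertex, we obtain an admissible basis for $B$.

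Lemma \ref{prop}, applied to $B$, completes the induction. For $B=A$ it gives the required crystallographic structure. Theorem \ref{glue} is proved.

\section{$\vee$-systems of rank at least six}

We can now prove Theorem \ref{main}. By Theorems \ref{small} and \ref{glue}, the arrangement of $A$ is a restriction of a Coxeter arrangement. In rank $n\ge6$ there are three possibilities: the arrangement $A_n$; the arrangement $D_n$ together with some of the coordinate hyperplanes; or the arrangement of one of the seven systems in the theorem. It remains to find all $\vee$-systems with these arrangements. For the classical types compare \cite{CV,CHL}.

We will use the following observation. The orthogonal projectors onto three distinct lines in a plane are linearly independent. So by (\ref{vee}), {\it the angles in a triple plane determine its weights up to a common factor.} Below, $(\cdot,\cdot)$ is the inner product on $V^*$ defined by $A$.

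\subsection{$A_n$-type arrangements}

For distinct $i,j,k,l$ the plane $\langle e_i-e_j,e_k-e_l\rangle$ is double. Therefore $u_i=(e_i-e_j,e_i-e_k)$ does not depend on the distinct indices $j,k\ne i$, and $|e_i-e_j|^2=u_i+u_j$. The covectors $e_i-e_j$ and $e_k-e_i$ are proportional to walls of a chamber, with positive factors, so $u_i>0$ by Lemma \ref{basic}(iii).

Thus the inner product is proportional to that of $A_n(c)$ with $c_i=1/u_i$. Any two covectors are connected by a chain of triple planes, so $A$ is equivalent to $A_n(c)$.

\subsection{$BCD_n$-type arrangements}

For distinct $i,j,k,l$ the planes $\langle e_i\pm e_j,e_k\pm e_l\rangle$ are double, so the $e_i$ are pairwise orthogonal. Put $c_i=1/(e_i,e_i)$. The inner product is proportional to that of $B_n(0;c)$, and the triple planes connect all the directions $e_i\pm e_j$. After rescaling $c$, the system therefore consists of the covectors $\sqrt{c_ic_j}\,(e_i\pm e_j)$ and $\sqrt{\mu_i}\,e_i$ with some $\mu_i\ge0$.

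The $\vee$-condition for the plane $\langle e_i,e_j\rangle$, whether double or multiple, is
$$\frac{2c_ic_j+\mu_i}{c_i}=\frac{2c_ic_j+\mu_j}{c_j}.$$
Hence $\mu_i/c_i-2c_i$ does not depend on $i$. Denoting it by $2\gamma$, we obtain $B_n(\gamma;c)$.

\subsection{Exceptional arrangements}

Let $A$ have the arrangement of $A_0=(W,H)$, where $H$ is empty, $A_1$ or $A_2$. A multiple plane is a restriction of $A_2$, $A_3$ or $A_4$, or equals $(D_4,A_2)$, so it is triple. It follows that covectors which are orthogonal for $A_0$ span a double plane, and hence are orthogonal for $A$.

The roots of $W$ orthogonal to $H$ form an irreducible root system $R$ of full rank, of type $E_6$, $E_7$, $E_8$ or $D_6$. For $\a\in R$ the roots of $R$ orthogonal to $\a$ span a hyperplane, since they form a system $A_5$, $D_6$, $E_7$ or $D_4\times A_1$ respectively. So every $\a\in R$ is an eigenvector of one inner product with respect to the other. As $R$ is irreducible, the two inner products are proportional. The triple planes connect all covectors, so $A$ is equivalent to $A_0$.

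The last system $(E_8,A_1\times A_1)$ has the directions $e_i\pm e_j$, $e_i$ and $\varepsilon=\pm e_1\pm\dots\pm e_6$ \cite{FV1}. As before, the $e_i$ are pairwise orthogonal. The planes $\langle e_i-e_j,\,e_1+\dots+e_6\rangle$ are double, so the $e_i$ have equal lengths. The inner product is thus determined up to a factor. Let $\varepsilon'$ be obtained from $\varepsilon$ by changing one or two signs. The planes $\langle\varepsilon,\varepsilon'\rangle$ are triple and connect all covectors, so the weights are determined too. Theorem \ref{main} is proved.

\section{Finiteness in lower ranks}

Let us prove Theorem \ref{finite}, starting with rank three. We use the following theorem of Panov and Tahar \cite{PT}, which is based on the structure theorem of Green and Tao \cite{GT}. For any $K>0$, all but finitely many combinatorial types of simplicial arrangements of $N$ lines with $t_2\le KN$ belong to three series:
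\begin{itemize}
\item the near-pencils;
\item the sides and symmetry axes of a regular $g$-gon;
\item the same lines together with the line at infinity, for even $g$.
\end{itemize}

By Lemma \ref{count} we may take $K=3$. Near-pencils are reducible, so it is enough to exclude the polygonal series for $g\ge7$. We use the equations (\ref{lin}), which depend only on the combinatorial type.

Let $s$ and $w$ be the total weights of the sides and of the axes. The axes form a plane $\Pi$, and $w=2\nu_\Pi$. We have $\nu_\Pi<1$, since otherwise $\sum\a\otimes\a=\Id$ would make all the other covectors orthogonal to $\Pi$. Thus $w<2$.

If $g$ is odd, each axis contains $(g+1)/2$ multiple points and one double point. Summing (\ref{lin}) over the axes gives $\frac{g-1}{2}w+s=g$. Since $w+s=3$, we get $w=2$, a contradiction.

Let $g=2l$ with $l\ge4$. Write $w=w_1+w_2$, where $w_1$ comes from the axes through the vertices and $w_2$ from the axes through the midpoints of the sides. Summing (\ref{lin}) over the sides gives
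\begin{equation}\label{sides}
(l-1)s+w_2=l .
\end{equation}
If the line at infinity is absent, the two kinds of axes give $w_1=1$ and $(l-1)w_2+s=l$. Then $s=w_2=1$, and again $w=2$.

Suppose the line at infinity is present, with weight $a>0$. It contains $l$ multiple points. For even $l$ its double points lie on the axes through the vertices. The equations for these axes and for the line at infinity are $w_1+a=1$ and $(l-1)a+w_1=1$, which force $l=2$. For odd $l$ its double points lie on the other axes, and the equations are $w_1=1$ and $(l-1)a+w_2=1$. Then (\ref{sides}) gives $s=1+a$, and $s+w+a=3$ forces $l=3$. This proves the theorem in rank three.

In rank $n\ge4$, summing (\ref{lin}) over all $\a$ gives
$$\sum_{\a\in A}a_\a\,(|A^\a|-1)=(n-2)\,|A| .$$
Hence $|A|\le\frac{n}{n-2}\max_\a|A^\a|$. The restrictions $A^\a$ are irreducible, so the bound passes to ranks four and five. The last statement of Theorem \ref{finite} now follows from Theorem \ref{main}.

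\section{Concluding remarks}

The statement one would most like to have is that, in every rank $n\ge3$, the arrangement of an irreducible real $\vee$-system is a restriction of a Coxeter arrangement. We have proved this for $n\ge6$. For $n=3,4,5$ we have proved it only up to finitely many combinatorial types. The bound in Theorem \ref{finite} comes from \cite{GT} and is far too large for an enumeration.

In ranks four and five the remaining gap is more explicit. By Theorems \ref{small} and \ref{glue}, a counterexample must contain an irreducible rank three subsystem with between 28 and 52 covectors, and with at most 33 covectors if the rank is five. The only known rank three system in this range is $(H_4,A_1)$, which has 31 covectors.

Our arguments use the positivity of the weights throughout. They do not apply to complex $\vee$-systems \cite{FV2}, for which both the classification and the freeness conjecture remain open.

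\vspace{8mm}

\begin{center}
{\Large Appendix: \bf Two-dimensional restrictions of $E_6$ and $E_7$}
\end{center}

Up to conjugacy, $E_6$ has five parabolic subsystems of corank two and $E_7$ has nine. The restrictions $(E_6,D_4)$, $(E_6,A_1^2\times A_2)$ and $(E_7,A_1\times A_4)$ have 3, 5 and 5 covectors. The other eleven are listed below.

The second column gives the two simple roots outside $H$, in Bourbaki's numbering. The restricted roots are read off from the coefficients of the roots at these two nodes, and they determine the $q_i$.

A covector of the restriction corresponds to a parabolic subsystem of corank one containing $H$. Exactly one irreducible component of this subsystem is not contained in $H$; let $h_i$ be its Coxeter number. The sum of $r\otimes r$ over the positive roots of this component is $h_i\,\Id$ on its span, so the weights are proportional to the $h_i$. As a check, $\sum h_i$ is twice the Coxeter number of $W$.

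\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$(W,H)$ & Nodes & $q_1,\dots,q_k$ & $h_1,\dots,h_k$\\ \hline
$(E_6,A_4)$ & 1, 2 & 1, 2, 1, 2 & 6, 8, 2, 8\\
$(E_6,A_1\times A_3)$ & 1, 5 & 1, 2, 1, 2 & 5, 6, 5, 8\\
$(E_6,A_2^2)$ & 2, 4 & 1, 3, 1, 3, 1, 3 & 2, 6, 2, 6, 2, 6\\ \hline
$(E_7,D_5)$ & 6, 7 & 1, 2, 1, 2 & 2, 12, 10, 12\\
$(E_7,A_1\times D_4)$ & 1, 6 & 1, 2, 1, 2 & 8, 10, 8, 10\\
$(E_7,A_5)_1$ & 1, 2 & 1, 2, 1, 2 & 7, 12, 7, 10\\
$(E_7,A_5)_2$ & 1, 3 & 1, 3, 1, 3, 1, 3 & 2, 10, 2, 10, 2, 10\\
$(E_7,A_2\times A_3)$ & 2, 5 & 1, 3, 1, 3, 1, 3 & 5, 10, 5, 7, 2, 7\\
$(E_7,A_1^3\times A_2)$ & 4, 6 & 1, 3, 1, 3, 1, 3 & 4, 8, 4, 8, 4, 8\\
$(E_7,A_1^2\times A_3)$ & 1, 4 & 1, 2, 2, 2, 1, 4 & 3, 6, 8, 6, 3, 10\\
$(E_7,A_1\times A_2^2)$ & 3, 5 & 1, 2, 2, 2, 1, 4 & 4, 5, 6, 5, 4, 12\\ \hline
\end{tabular}
\end{center}

In every row $q^e>q^o$ and $a^e>a^o$, so the inequality (\ref{adm}) is strict.

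\end{document}
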